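# Globally generated vector bundles on ℙⁿ with c₁ ≤ n − 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the globally generated vector bundles of arbitrary rank on complex ℙⁿ with c₁ ≤ n−2. Up to trivial bundles, they are direct sums of line bundles and duals of syzygy bundles. The bound is sharp. This proves the conjecture of Anghel, Coandă and Manolache in every dimension, except at the single boundary value c₁ = n−1. We deduce a splitting theorem of Hartshorne type in all ranks, and a classification on complete intersections that includes Calabi–Yau hypersurfaces.

## 1. Introduction

A globally generated bundle, with a generating space of sections, is the same thing as a morphism to a Grassmannian. Ballico, Huh and Malaspina [BHM] studied such bundles with c₁ ≤ 2 on complete intersection Calabi–Yau threefolds. On the quintic they found the same list as on projective space. The basic problem of the subject is therefore the classification on ℙⁿ, which has been approached one value of c₁ at a time:

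- c₁ ≤ 2, by Sierra and Ugaglia [SU1];
- c₁ = 3, by Anghel and Manolache [AM] and by Sierra and Ugaglia [SU2];
- c₁ = 4 and c₁ = 5, by Anghel, Coandă and Manolache [ACM1, ACM2].

The authors of [ACM2] remark that their method does not seem to work for c₁ > 5. Splitting theorems are known in rank two [Ra, APW]. To my knowledge, no classification in arbitrary rank was known for any c₁ ≥ 6.

For a globally generated bundle G, let P(G) be the dual of the kernel of H⁰(G)⊗O → G.

**Conjecture** [ACM1, Conjecture 0.3]. *Let E be globally generated on ℙⁿ, with c₁(E) ≤ n−1 and H⁰(E^∨) = H¹(E^∨) = 0. Then either E ≅ A ⊕ P(B), with A and B direct sums of line bundles of positive degree, or E is Ω(2) or Ω^{n−2}(n−1).*

The vanishing hypothesis is only a normalization. Every globally generated bundle is obtained from a normalized one by dividing by a trivial subbundle and adding a trivial summand [ACM1, Lemma 1.2]. The conjecture was known for c₁ ≤ 5, and hence for n ≤ 6.

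**Theorem A.** *Let E be a globally generated vector bundle on ℙⁿ with c₁(E) ≤ n−2 and H⁰(E^∨) = H¹(E^∨) = 0. Then E ≅ A ⊕ P(B), where A and B are (possibly zero) direct sums of line bundles of positive degree.*

The bound is sharp for every n ≥ 3, since c₁(Ω(2)) = n−1. The remaining assertion of the conjecture, that there are no further exceptions when c₁ = n−1, is not proved here.

**Corollary B.** *Every globally generated bundle E on ℙⁿ with c₁(E) ≤ n−2 has a resolution*

$$0\to B^\vee\oplus\mathcal O^{u}\to A\oplus \mathcal O^{v}\to E\to 0 \tag{1.1}$$

*with A, B as above. If rk E < n, then E is a direct sum of line bundles.*

**Corollary C.** *Let X ⊂ ℙⁿ be smooth of positive dimension, with ω_X = O_X(−ι) and ι ≥ 3. If X is the zero scheme of a section of a globally generated bundle of rank codim X, then X is a complete intersection.*

**Corollary D.** *Let X be a smooth complete intersection of dimension n ≥ 3, and let E be globally generated on X with det E = O_X(c). If c ≤ n−2 and all defining equations of X have degree greater than 2c, then E has a resolution (1.1) on X.*

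On Calabi–Yau hypersurfaces of dimension n, Corollary D covers all c ≤ min(n−2, (n+1)/2). Neither hypothesis can be dropped, as shown by the bundles of [BHM] with c = 2 on the quintic and with c = 1 on X_{2,4}.

**Method.** Sections of E and of P(E) together form a symplectic vector space. In §3 we show that certain isotropic families of pairs of sections must be linear. In §4, Bézout's theorem on the space of lines through a point produces such a family. This determines the Chern classes of E and gives subsheaves of E and P(E) with small singular sets. In §§5–6 we prove that these subsheaves split.

The use of lines through a general point to force integer Chern roots is inspired by Ran [Ra]. The linear pairs of §3 are analogues of the compression spaces of Eisenbud and Harris [EH].

## 2. Conventions and standard facts

We work over ℂ, and Chern classes lie in rational cohomology. Write ℙ = ℙⁿ, and let H denote the hyperplane class and its pullbacks. On a line, a nonzero section of the dual of a nef bundle vanishes nowhere. We use Kodaira and Kawamata–Viehweg vanishing, and the following facts.

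**(F1)** (Griffiths; [La, §7.3].) If G is globally generated and M is an ample line bundle on a smooth projective variety Y, then Hⁱ(K_Y⊗G⊗det G⊗M) = 0 for i > 0.

**(F2)** Every component of the locus where a map between bundles of ranks u and v fails to have maximal rank has codimension at most |u−v|+1.

**(F3)** Let Y ⊂ ℙⁿ be smooth, connected, closed and of positive dimension, and let G be a bundle on an open neighbourhood U of Y. If H¹(Y, G⊗S^m N_Y^∨) = 0 for all m ≥ 1, then every section of G|_Y extends to U. Indeed, it extends to the formal completion, and the Lefschetz condition Lef(ℙⁿ, Y) holds [Ha, III.3.2, IV.1.1].

**(F4)** Let Y ⊂ ℙⁿ be smooth and connected, with −K_Y = ιH and 2ι > dim Y + 2. Then Y has Picard number one [Wi] and is covered by lines (Mori). The lines in Y through a general point form a smooth scheme of pure dimension ι−2. A general line in a covering family avoids any given closed subset of codimension at least 2. See [Ko, II.3, V.1].

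**Lines through a point.** For y ∈ ℙ, let D ≅ ℙ^{n−1} be the space of lines through y, with hyperplane class h. Let π: Bl_yℙ → D be the projection and Δ the exceptional divisor. Then H = Δ+h and ω_π = O(−2Δ−h). We suppress pullbacks, and put

$$R(G)=\pi_*G(-\Delta).$$

Over the lines L on which G is nef, this is a bundle with fibre H⁰(L, G(−y)) and rank deg G|_L. A section of G vanishing at y gives a section of R(G). Its zero scheme is the scheme of lines through y on which the original section vanishes.

**Setting.** In §§3, 4 and 6, E is as in Theorem A and c = c₁(E). We may assume c ≥ 1. Put F = P(E) and V = H⁰(E). The hypotheses give V^∨ = H⁰(F) and dual exact sequences

$$0\to F^\vee\to V\otimes\mathcal O\to E\to0,\qquad 0\to E^\vee\to V^\vee\otimes\mathcal O\to F\to0 .$$

The roles of E and F are symmetric. Let r = rk E, s = rk F and N = r+s = dim V.

We write τ ∈ V and σ ∈ V^∨ for sections of E and F, and Z(τ), Z(σ) for their zero loci. Thus τ(x) = 0 means τ ∈ F_x^∨, and σ(x) = 0 means σ ∈ E_x^∨. Consequently

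$$Z(\sigma)\cap Z(\tau)\neq\emptyset\ \Longrightarrow\ \langle\sigma,\tau\rangle=0. \tag{2.1}$$

## 3. A linearity theorem

This section does not use the bound on c.

Let V₊ ⊂ V be a subspace and V₋ = V₊^⊥ ⊂ V^∨. Let p(x) and q(x) be the ranks of V₊ → E_x and V₋ → F_x. The space V₊∩F_x^∨ has codimension p(x) in V₊ and codimension q(x) in F_x^∨. Hence p(x)−q(x) is constant. Let ℙ° be the open set on which the ranks take their maximal values p and q.

**Definition.** (V₊, V₋) is a *linear pair of type (p,q)* if a general element of V₊ has a zero in ℙ°, and so does a general element of V₋.

For a linear pair, the incidence variety {(x,τ) ∈ ℙ°×V₊ : τ(x) = 0} has dimension n + dim V₊ − p and dominates V₊. Taking closures, and arguing symmetrically for V₋, we get

$$\dim Z(\tau)\ge n-p\ \text{ for all }\tau\in V_+,\qquad \dim Z(\sigma)\ge n-q\ \text{ for all }\sigma\in V_-. \tag{3.1}$$

By (2.1) and Bézout's theorem it follows that

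$$\tau\in V,\ \ \dim Z(\tau)\ge q\ \Longrightarrow\ \tau\in V_+. \tag{3.2}$$

Let M = {(x,σ) : σ(x) = 0} and M′ = {(x,τ) : τ(x) = 0} be the total spaces of E^∨ and F^∨. At a zero x of τ there is an intrinsic derivative d_xτ: T_xℙ → E_x. A pair (w,τ′) ∈ T_xℙ×V is tangent to M′ exactly when τ′(x) = −d_xτ(w). The same description holds for M.

On M×_ℙM′ consider the 1-form θ = ⟨σ,dτ⟩ = −⟨dσ,τ⟩. Its value on a tangent vector (w,σ′,τ′) is

$$-\sigma(d_x\tau(w))=\tau(d_x\sigma(w)).$$

Let 𝒵 be the zero set of θ. Its fibre over x is

$$\mathcal Z_x=\{(\sigma,\tau)\in E_x^\vee\times F_x^\vee:\ \sigma\circ d_x\tau=0\}.$$

**Lemma 3.1.** *If σ and τ vanish on a line L, then (σ,τ) ∈ 𝒵_x for all x ∈ L.*

*Proof.* The expression σ∘dτ is a section of Ω_ℙ|_L, which has no nonzero sections. ∎

**Theorem 3.2.** *Let y ∈ ℙ be general. Every irreducible component of 𝒵_y of codimension at most n−2 in E_y^∨×F_y^∨ equals*

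$$(V_-\cap E_y^\vee)\times(V_+\cap F_y^\vee)$$

*for some linear pair. If the pair has type (p,q), the two factors have codimensions p and q.*

*Proof.* Since y is general, the given component is a component of the fibre of an irreducible component 𝒵⁰ of 𝒵 that dominates ℙ and has dimension at least N+2. It also contains a point that is general in 𝒵⁰.

*Step 1: two vanishing statements.* Since θ vanishes on 𝒵⁰, the image of 𝒵⁰ in the symplectic space V^∨×V is isotropic. So the image has dimension at most N.

Let Z̃ → 𝒵⁰ be a projective resolution, and let Σ be a connected component of a general fibre of Z̃ over this image. Then Σ is smooth and projective of dimension at least 2, and its normal bundle in Z̃ is trivial. The map Σ → ℙ is generically finite onto its image, so H is nef and big on Σ. We claim that

$$H^0(\Sigma,\Omega_{\tilde Z}\otimes\Omega_{\mathbb P})=0,\qquad H^1(\Sigma,\Omega_{\mathbb P}\otimes\Omega_{\mathbb P})=0. \tag{3.3}$$

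First, H⁰(Ω_Σ(−H)) = 0, by the argument of Castelnuovo and de Franchis. A nonzero section η would give holomorphic, hence closed, 1-forms x_iη. Then all the forms d(x_i/x_j) would be proportional, and the image of Σ would have dimension at most one. It follows that H⁰(Σ, Ω_Z̃(−H)) = 0. Since Ω_ℙ is a subbundle of O(−1)^{n+1}, the first vanishing follows.

Next, H⁰(O_Σ(−H)) = H¹(O_Σ(−2H)) = 0, so the Euler sequence gives H¹(Σ, Ω_ℙ(−H)) = 0. Also H⁰(Σ, Ω_ℙ) = 0. The Euler sequence tensored with Ω_ℙ gives the second vanishing.

*Step 2: tangent vectors.* Consider the tensor β = ⟨dσ,dτ⟩, a section of Ω_M⊗Ω_{M′}. There are exact sequences

$$0\to\Omega_{\mathbb P}\to\Omega_M\to E\to0,\qquad 0\to\Omega_{\mathbb P}\to\Omega_{M'}\to F\to0,$$

and therefore an exact sequence of bundles

$$0\to\Omega_{\mathbb P}^{\otimes2}\to(\Omega_M\otimes\Omega_{\mathbb P})\oplus(\Omega_{\mathbb P}\otimes\Omega_{M'})\to\Omega_M\otimes\Omega_{M'}\to E\otimes F\to0 .$$

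The image of β in E⊗F is the pairing between E^∨ and F^∨, which is zero. By the second vanishing in (3.3), on Σ we can write β = β₁+β₂, with β₁ a section of Ω_M⊗Ω_ℙ and β₂ a section of Ω_ℙ⊗Ω_{M′}.

By the first vanishing, β₁(ξ,·) = 0 and β₂(·,ξ) = 0 for every tangent vector ξ of Z̃ along Σ. If ξ projects to zero in Tℙ, then also β₂(ξ,·) = 0 and β₁(·,ξ) = 0. So at a general point (y,σ,τ) of 𝒵⁰ the following hold.

(i) ⟨σ′,τ″⟩ = 0 for any two tangent vectors (w,σ′,τ′) and (v,σ″,τ″) of 𝒵⁰.

(ii) If (0,σ′,τ′) is tangent to 𝒵⁰, then σ′∘d_yτ = 0 and τ′∘d_yσ = 0.

*Step 3: the fibres are products.* Let Z be the unique component of 𝒵_y through our general point. Put

$$U_-=\{\sigma'\in E_y^\vee:\sigma'\circ d_y\tau=0\},\qquad U_+=\{\tau'\in F_y^\vee:\tau'\circ d_y\sigma=0\}.$$

Then U₋×{τ} ⊂ Z. By (ii) and generic smoothness, the first projection of Z has dimension at most dim U₋, so it equals U₋. Likewise the second projection is U₊. In particular, U₋ and U₊ do not depend on the general point of Z. Hence Z = U₋×U₊. The codimensions of the factors are p = rk d_yτ and q = rk d_yσ, and p+q ≤ n−2.

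*Step 4: the images are linear.* Let S₊ ⊂ V and S₋ ⊂ V^∨ be the closures of the images of 𝒵⁰. The tangent space T_τS₊ contains U₊ ⊂ F_y^∨. Its image in E_y is im d_yτ, because 𝒵⁰ dominates ℙ. Therefore

$$\dim S_+\ge s-q+p,\qquad\text{and likewise}\qquad \dim S_-\ge r-p+q.$$

By (i), the tangent spaces T_τS₊ and T_σS₋ are orthogonal. So both inequalities are equalities, and dim S₊ + dim S₋ = N.

The image of 𝒵⁰ in M′ has dimension n+s−q and dominates S₊. Thus every element of S₊ has a zero locus of dimension at least n−p. Similarly, every element of S₋ has a zero locus of dimension at least n−q. These loci meet, so S₊ ⊥ S₋ by (2.1).

Since their dimensions add up to N, the varieties S₊ and S₋ are mutually annihilating linear subspaces. They form a linear pair of type (p,q), with S₊∩F_y^∨ = U₊ and S₋∩E_y^∨ = U₋. ∎

## 4. The Chern classes

Fix a general point y. The bundles R(E) and R(F) on D have rank c < n. Write

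$$c_t(R(E))=\prod_{\nu=1}^c(1+\rho_\nu t),\qquad\rho_\nu\in\mathbb C .$$

For a ≥ 0 we have R(O(a)) = O(1)⊕⋯⊕O(a), and the bundles O(a) generate K(ℙ). By additivity, (1−e^{−t}) ch R(G) ≡ ch G − rk G modulo t^{n+1} for G = E, F. Here t stands for h on the left and for H on the right. Hence

$$c_t(E)\equiv\prod_\nu\frac{1+\rho_\nu t}{1+(\rho_\nu-1)t}\pmod{t^{n+1}},\qquad c_t(R(F))=\prod_\nu\bigl(1+(1-\rho_\nu)t\bigr). \tag{4.1}$$

Let m(z) be the number of indices ν with ρ_ν = z.

Let C₋ ⊂ E_y^∨ and C₊ ⊂ F_y^∨ be the closed cones of sections that vanish on some line through y. Let k and l be their respective codimensions. A general k-dimensional subspace of E_y^∨ meets C₋ only in 0, so it gives a subbundle O^k ⊂ R(F). Thus c_t(R(F)) has degree at most c−k. Similarly O^l is a subbundle of R(E). Therefore

$$m(1)\ge k,\qquad m(0)\ge l,\qquad k+l\le c. \tag{4.2}$$

**Proposition 4.1.** *There is a linear pair of type (p,q) with p ≤ k and q ≤ l.*

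*Proof.* Let i+j = c with i ≥ k and j ≥ l. We first find a linear pair with p ≤ i and q ≤ j.

If i ≥ r, apply Theorem 3.2 to a component of 𝒵_y containing {0}×F_y^∨, which has codimension r ≤ n−2. The case j ≥ s is symmetric.

Otherwise, choose general subspaces Λ ⊂ E_y^∨ and Λ′ ⊂ F_y^∨ of dimensions i+1 and j+1. Consider the loci in D where Λ⊗O → R(F) and Λ′⊗O → R(E) fail to be injective on fibres. They are nonempty, since i ≥ k and j ≥ l. Their codimensions are at most c−i and c−j, which add up to c < dim D. So the two loci meet.

By Lemma 3.1, there are nonzero σ ∈ Λ and τ ∈ Λ′ with (σ,τ) ∈ 𝒵_y. A general ℙ^i×ℙ^j misses any given subvariety of codimension greater than i+j in a product of two projective spaces. Hence a component of 𝒵_y through (σ,τ) has codimension at most c ≤ n−2. By Theorem 3.2 it comes from a linear pair. Its factors meet the general spaces Λ and Λ′ nontrivially, so p ≤ i and q ≤ j.

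Now let V₊ and V′₊ be obtained from (i,j) and (i+1,j−1), with types (p,q) and (p′,q′). Both p+q′ and p′+q are at most c+1 ≤ n. By (3.1) and (3.2), each of V₊ and V′₊ contains the other. So one pair works for all (i,j). Taking i = k, and then j = l, finishes the proof. ∎

Fix this pair from now on. Over ℙ°, the spaces V₊ and V₋ generate subbundles 𝒜 ⊂ E and ℬ ⊂ F of ranks p and q. Put

$$\Gamma_d=\{x: p(x)=p-d\},\qquad \Gamma=\bigcup_{d\ge1}\Gamma_d=\mathbb P\setminus\mathbb P^\circ .$$

**Lemma 4.2.** *Let X ⊂ ℙ be an irreducible closed subvariety, and let p′, q′ be the values of p(x), q(x) at its general point. Then there are polynomials α′, β′ with constant term 1 and degrees at most p′, q′ such that*

$$\beta'(t)\,c_t(E)\equiv\alpha'(t)\pmod{t^{\dim X+1}} .$$

*Proof.* On a suitable resolution X̃ of X, the subspaces V₊+F_x^∨, for x general, extend to a subbundle 𝒮 ⊂ V⊗O. It contains F^∨ and V₊⊗O as subbundles, of coranks p′ and q′. Since c(F^∨) = c(E)^{−1},

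$$c(\mathcal S/V_+)\,c(E)=c(\mathcal S/F^\vee).$$

Now apply the map sending a class γ of codimension i to (γ·H^{dim X−i}/deg X) tⁱ. This map converts multiplication by H into multiplication by t. ∎

**Proposition 4.3.** *We have p = k and q = l. There are positive integers a₁,…,a_p, b₁,…,b_q, with sum c, such that*

$$c_t(E)\equiv\frac{\prod(1+a_it)}{\prod(1-b_jt)}\pmod{t^{n+1}} .$$

*On ℙ° we have c(𝒜) = ∏(1+a_iH) and c(ℬ) = ∏(1+b_jH). Moreover, every nonempty Γ_d with d ≥ 1 satisfies*

$$\dim\Gamma_d\le p+q-2d. \tag{4.3}$$

*Proof.* Let α, β be given by Lemma 4.2 for X = ℙ. By (4.1),

$$\alpha\prod(1+(\rho_\nu-1)t)\equiv\beta\prod(1+\rho_\nu t)\pmod{t^{n+1}} .$$

By (4.2) and Proposition 4.1, both sides have degree at most c. They are therefore equal, and

$$\alpha/\beta=\prod_{z\neq0}(1+zt)^{m(z)-m(z+1)} .$$

The exponents at the positive integers z add up to m(1) ≥ k ≥ p ≥ deg α. Those at the negative integers add up to −m(0), where m(0) ≥ l ≥ q ≥ deg β. So all these inequalities are equalities, and α = ∏(1+a_it) and β = ∏(1−b_jt) have the stated form.

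We may choose the resolution in Lemma 4.2 to be an isomorphism over ℙ°. There 𝒮/F^∨ = 𝒜 and 𝒮/V₊ = ℬ^∨. The classes α(H) and β(H) are the pushforwards of c(𝒮/F^∨) and c(𝒮/V₊). This gives c(𝒜) and c(ℬ).

Suppose (4.3) fails, and put p′ = p−d and q′ = q−d. Apply Lemma 4.2 to the closure of a component of Γ_d of dimension greater than p′+q′. The coefficients of t^{p′+1},…,t^{p′+q′+1} in β′c_t(E) vanish. Hence

$$\det\bigl(c_{p'+1+u-v}(E)\bigr)_{0\le u,v\le q'}=0 .$$

Let λ be the rectangular partition with p′+1 rows and q′+1 columns. By the dual Jacobi–Trudi identity and the addition formula for Schur functions [Ma, I.3, I.5], this determinant equals

$$\sum_{\mu\subset\lambda}s_\mu(a)\,s_{\lambda'/\mu'}(b)\ \ge\ s_\lambda(a_1,\dots,a_p),$$

where λ′ and μ′ are the conjugate partitions. The right side is positive because p′+1 ≤ p. This is a contradiction. ∎

## 5. A splitting criterion

Let X ⊂ D be a subvariety. Let G be a bundle on π^{−1}(X) that is nef on the fibres and trivial along Δ, with fibre G_y there. Restricting G^∨ to Δ gives a connecting map

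$$\delta:\ G_y^\vee\otimes\mathcal O_X\to R^1\pi_*G^\vee(-\Delta).$$

The target is a bundle of rank deg G|_L, and its formation commutes with base change. A covector ℓ ∈ G_y^∨ extends to a section of G^∨ over π^{−1}(X′) exactly when δ(ℓ) vanishes on X′ ⊂ X. If ℓ ≠ 0, the extension vanishes nowhere.

**Lemma 5.1.** *Suppose that G has rank e and c(G) = ∏_{i=1}^e(1+u_iH), with integers u_i ≥ 1. If X is closed and of pure dimension at least Σ(u_i+1) − 1, then G is ample on every fibre.*

*Proof.* Otherwise δ(ℓ) has a zero for some ℓ ≠ 0. It then vanishes on a closed subvariety X′ of dimension at least dim X − Σu_i ≥ e−1. On π^{−1}(X′) the bundle G^∨ has a nowhere vanishing section, so (∏u_i)H^e = 0 there. But π^{−1}(X′) has dimension at least e and maps birationally onto its image in ℙ, a contradiction. ∎

**Proposition 5.2.** *Let Y be as in (F4); the case Y = ℙ is allowed. Let G be a bundle of rank e on Y with c(G) = ∏_{i=1}^e(1+u_iH), where the u_i are positive integers and Σ(u_i−1) < ι. Put ν_t = #{i : u_i = t}. Assume that*

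- *Hⁱ(G^∨(t)) = 0 for i ≥ 2 and t ≥ 1;*
- *G is ample on every line in Y through a general point.*

*Then:*

(a) *G^∨(1) has ν₁ sections that are independent at a general point.*

(b) *If G has at most ν₁ summands O(1) on every line in Y through a general point, then G ≅ ⊕O_Y(u_i).*

*Proof.* Put 𝒟_t = ⊕_{u_i<t}O_Y(−u_i). By induction on t ≥ 1, we construct an injection 𝒟_t → G^∨ with torsion-free cokernel 𝒢_t and the following property.

(∗) Along every line L through a general point, 𝒟_t is a subbundle, and all summands of 𝒢_t|_L have degree at most −t.

For t = 1 we have 𝒟₁ = 0, and (∗) is a hypothesis. Assume the construction has been made for t.

If u_i > t, then 0 < u_i−t < ι, so χ(O_Y(t−u_i)) = 0. Riemann–Roch and the vanishing hypothesis give

$$h^0(G^\vee(t))\ge\chi(G^\vee(t))=\sum_i\chi(\mathcal O_Y(t-u_i))=h^0(\mathcal D_t(t))+\nu_t .$$

Choose ν_t sections of G^∨(t) whose images in H⁰(𝒢_t(t)) are linearly independent. Let ℐ ⊂ 𝒢_t(t) be the saturation of the subsheaf they generate, and let f be its rank.

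Along a general line, ℐ is a subbundle, so it has degree at most 0 by (∗). Some f of the sections give an injection O^f → ℐ. Its degeneracy divisor has degree at most 0 on a line, so it is empty, because Y has Picard number one. Thus O^f → ℐ is an isomorphism in codimension one, and hence an isomorphism. It follows that f = ν_t. For t = 1 this proves (a).

We now have an injection 𝒟_{t+1} → G^∨ with torsion-free cokernel 𝒢_{t+1}. The new sections are independent in 𝒢_t(t) at a general point y. By (∗), they span a direct summand of 𝒢_t(t)|_L for every line L through y. So 𝒟_{t+1} is a subbundle along these lines, and G′ = 𝒢_{t+1}^∨(−t) is nef on them.

It remains to show that G′ is ample on these lines. For t = 1 this is the hypothesis of (b). For t ≥ 2, apply Lemma 5.1 to the variety of lines in Y through y, which has dimension ι−2. The Chern roots of G′ are the classes (u_i−t)H with u_i > t, and

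$$\sum_{u_i>t}(u_i-t+1)-1\le\sum_i(u_i-1)-1\le\iota-2 .$$

This completes the induction. For large t, the sheaf 𝒢_t is torsion-free of rank zero, so G^∨ = 𝒟_t. ∎

## 6. Proof of Theorem A

Put

$$A=\bigoplus\mathcal O(a_i),\quad B=\bigoplus\mathcal O(b_j),\quad g=\sum(a_i-1),\quad g'=\sum(b_j-1).$$

Exchanging E and F if necessary, we may assume g ≤ g′. Then

$$z:=n-p-q=(n-c)+g+g'\ \ge\ 2g+2. \tag{6.1}$$

By (4.3), Γ is empty or has dimension at most n−z−2. So for y ∈ ℙ°, the lines through y that avoid Γ form an open set D° ⊂ D whose complement has codimension at least z+1.

### 6.1. The first summand

**Proposition 6.1.** *There is an injection A → E that identifies A with 𝒜 over ℙ° and identifies H⁰(A) with V₊.*

*Proof.* If p = 0, then V₊ = 0 and there is nothing to prove. Assume p ≥ 1.

*Step 1: a Fano subvariety.* Let τ ∈ V₊ be general. Its zero scheme in ℙ° is nonempty and smooth of codimension p. Along Γ_d the space V₊ generates a bundle of rank p−d. So by (4.3), Z(τ)∩Γ_d has dimension at most q−d.

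A general linear subspace ℙ′ ⊂ ℙ of codimension q therefore misses Z(τ)∩Γ. Let Y be a connected component of Z(τ)∩ℙ′. It is smooth and projective of dimension z, it lies in ℙ°, and

$$N_{Y/\mathbb P}=\mathcal A|_Y\oplus\mathcal O_Y(1)^q,\qquad -K_Y=\iota H,\quad\iota=z+1-g .$$

By (6.1), Y satisfies (F4), and g < ι.

The bundle 𝒜(−1)|_Y is a quotient of T_ℙ(−1)|_Y, so it is globally generated. In particular 𝒜 is ample on all lines in Y. There is also an exact sequence

$$0\to\mathcal A^\vee(1)|_Y\to\mathcal O_Y^{\,n+1}\to Q\to0,$$

with Q globally generated and det Q = O_Y(g). By (F1), Hⁱ(Q(t)) = 0 for i ≥ 1 and t ≥ 0. Hence Hⁱ(Y, 𝒜^∨(t)) = 0 for i ≥ 2 and t ≥ 1.

Thus Proposition 5.2 applies to 𝒜|_Y. Steps 2–4 verify the extra hypothesis of its part (b). Let y ∈ Y be general, and let ℒ ⊂ D° be the smooth scheme of lines in Y through y. Its dimension is z−1−g ≥ g+1.

*Step 2: 𝒜 is ample on every line of D°.* On D°, the bundle R(𝒜) has rank p+g. Taking the derivative at y gives a map

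$$R(\mathcal A)\to\mathcal A_y\otimes\mathcal O(h),$$

which is surjective at L exactly when 𝒜|_L is ample. If its degeneracy locus were nonempty, it would have codimension at most g+1, so its closure would meet ℒ. This is impossible, since ℒ ⊂ D° and 𝒜 is ample on the lines of ℒ.

The kernel 𝒩 = π_*𝒜(−2Δ) of this map is therefore a bundle of rank g on D°.

*Step 3: extending covectors.* The scheme ℒ is the zero scheme, in D°∩ℙ(T_yℙ′), of the section of R(𝒜) defined by τ. The image of this section in 𝒜_y⊗O(h) cuts out ℙ(T_yY). So, inside D°∩ℙ(T_yY), the scheme ℒ is the zero scheme of a section of 𝒩. Since ℒ is smooth of codimension g there, 𝒩|_ℒ is its normal bundle. In particular, 𝒩^∨(h)|_ℒ is a subbundle of a trivial bundle.

By Grothendieck–Riemann–Roch, R(𝒜)|_ℒ has the same Chern classes as R(A)|_ℒ. Hence

$$c_g(\mathcal N(-h)|_{\mathcal L})=\prod(a_i-1)!\;h^g .$$

This is nonzero on every component ℒ₀ of ℒ. A nonzero section of a subbundle of a trivial bundle on ℒ₀ vanishes nowhere. Therefore

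$$H^0(\mathcal L_0,\mathcal N^\vee(jh))=0\quad\text{for all } j\le1. \tag{6.2}$$

By Step 2, 𝒜(−H) is nef on the lines of D°, so the map δ of §5 is defined for it. By relative duality, the target of δ is

$$R^1\pi_*\mathcal A^\vee(H-\Delta)=\mathcal N^\vee(2h).$$

Let ℓ be the value at y of a section of 𝒜^∨(1)|_Y. Then δ(ℓ) vanishes on ℒ. We claim that it vanishes on all of D°.

If not, its initial term along ℒ₀ is a nonzero section of S^m N^∨_{ℒ₀/D}⊗𝒩^∨(2h), for some m ≥ 1. Since N^∨_{ℒ₀/D} is a subbundle of a sum of copies of O(−h), this contradicts (6.2).

*Step 4: counting the summands O(1).* Let ν₁ = #{i : a_i = 1}. By Proposition 5.2(a) and Step 3, there is a surjection 𝒜(−H) → O^{ν₁} on π^{−1}(D°). Its kernel is trivial along Δ and nef on the fibres. Its Chern roots are the classes (a_i−1)H with a_i > 1.

The complement of D° has codimension at least z+1, so each point of ℒ lies on a linear subspace ℙ^z ⊂ D°. Since z ≥ 2g ≥ Σ_{a_i>1}a_i, Lemma 5.1 applies over this subspace. So the kernel is ample on each line of ℒ. That is, 𝒜 has exactly ν₁ summands O(1) on each such line. Proposition 5.2(b) now gives 𝒜|_Y ≅ A|_Y.

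*Step 5: extension to ℙ.* The normal bundle of Y is now a sum of bundles O_Y(t), and H¹(O_Y(t)) = 0 for all t. By (F3), the isomorphism on Y extends to a map A → 𝒜 on ℙ°. This map is an isomorphism, since otherwise the closure of its degeneracy divisor would meet Y.

As codim Γ ≥ 2, the map extends to an injection A → E on ℙ, and V₊ ⊂ H⁰(A) ⊂ V. Every section of A has a zero locus of dimension at least n−p ≥ q. By (3.2), H⁰(A) = V₊. ∎

### 6.2. The second summand

Let K = P(A)^∨ be the kernel of V₊⊗O → A. It is contained in F^∨, and both are subbundles of V⊗O. Dualizing gives an exact sequence of vector bundles on all of ℙ:

$$0\to G\to F\to P(A)\to0. \tag{6.3}$$

Here G has rank q, it agrees with ℬ on ℙ°, and c(G) = ∏(1+b_jH). We apply Proposition 5.2 to G, with Y = ℙ.

*Cohomology.* By (F1), Hⁱ(E(t)) = 0 for i ≥ 1 and t ≥ 1. So Hⁱ(F^∨(t)) = 0 for i ≥ 2 and t ≥ 1. The same holds for K, and hence for G^∨ = F^∨/K.

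*Ampleness on lines.* Let y ∈ ℙ be general, and first take L ∈ D°. Then G^∨|_L is a subbundle of (V/V₊)⊗O_L. If G|_L is not ample, this subbundle contains a nonzero constant vector. So there is τ ∈ V∖V₊ whose restriction to L is a section of A|_L. After subtracting an element of H⁰(A) = V₊, we may assume τ|_L = 0.

Every component of

$$\{(L',\tau')\in D\times F_y^\vee:\ \tau'|_{L'}=0\}$$

has codimension at most c. This set maps into the cone C₊, which has codimension l = q. Hence the lines through y in Z(τ) form a family of dimension at least n−1−c+q. So dim Z(τ) ≥ q, and (3.2) gives τ ∈ V₊, a contradiction.

Thus the locus J of lines through y on which G is not ample lies in D∖D°. This locus is the support of R¹π_*G(−2Δ). Locally, Rπ_*G(−2Δ) is a two-term complex of bundles whose ranks differ by g′. By (F2), if J is nonempty then it has codimension at most g′+1 < z+1. Therefore J is empty.

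*Conclusion.* Let ν₁ = #{j : b_j = 1}. Proposition 5.2(a) gives ν₁ sections of G^∨(1) that are independent at y. They are then independent along every line through y, and so everywhere. Apply Lemma 5.1, with X = D, to the kernel of G(−1) → O^{ν₁}; this is allowed because Σb_j ≤ n. It shows that G has exactly ν₁ summands O(1) on each line through y. By Proposition 5.2(b), G ≅ B.

Finally, Ext¹(P(A), B) = H¹(K⊗B) = 0, since H⁰(A)⊗H⁰(B) → H⁰(A⊗B) is surjective. So (6.3) splits, and F ≅ B ⊕ P(A). Hence

$$E=P(F)\cong A\oplus P(B).\qquad ∎$$

## 7. Proofs of the corollaries

**Corollary B.** By [ACM1, Lemma 1.2] and Theorem A, E is the direct sum of a trivial bundle and a quotient (A⊕P(B))/O^u. The presentation 0 → B^∨ → H⁰(B)^∨⊗O → P(B) → 0 then gives (1.1).

Suppose rk E < n. If B ≠ 0, then c_n(E), the coefficient of tⁿ in ∏(1+a_it)/∏(1−b_jt), is positive, which is impossible. So B = 0. Since rk A ≤ n−2, every section of A has a zero, so u = 0. Thus E splits. ∎

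**Corollary C.** By adjunction, the bundle has c₁ = n+1−ι ≤ n−2. Its rank is less than n, so it splits by Corollary B. ∎

**Corollary D.** Write X ⊂ ℙ^m. By projective normality, the Plücker coordinates of the morphism defined by E lift to forms of degree c on ℙ^m. The Plücker relations among these forms have degree 2c and vanish on X, so they vanish identically. Hence E extends to a globally generated bundle Ē on an open set U ⊃ X.

The complement of U misses X, so it has codimension greater than n. Thus U contains a linear subspace Π ≅ ℙⁿ. By Corollary B, Ē|_Π has a resolution 0 → L₁ → L₀ → Ē|_Π → 0 of the form (1.1). In particular H¹(Ē|_Π(t)) = 0 for all t.

Regard L₀ and L₁ as sums of line bundles on ℙ^m. By (F3), the map from L₀ extends to a map L₀ → Ē, which is surjective near Π. By (F3) again, its kernel is isomorphic to L₁ near Π.

The resulting map L₁ → L₀ extends to ℙ^m. Its cokernel has projective dimension at most one and is locally free outside a set of codimension greater than n ≥ 3, so it is reflexive. It agrees with Ē near Π, and hence on all of U. Restricting to X gives (1.1). ∎
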